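\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cRE}{c_{\mathrm{RE}}}
\newcommand{\tcut}{\tau_{\mathrm{cut}}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A Short Proof of the Error Bound for\\ Outlier Robust and Sparse Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sasai and Fujisawa stated an error bound for sparse linear regression with subGaussian covariates of known covariance, heavy-tailed noise and adversarial outliers. We give a short proof of this bound without chaining. Its probabilistic part consists of union bounds over two finite sets built by Maurey's empirical method. The new ingredient is an inequality of Hanson--Wright type that holds, on average over random signs, for every subGaussian vector. An example shows that the original estimator needs a repair. We prove the full bound, under the original hypotheses and tuning, after changing one linear constraint and adding a projection step for the $\ell_2$ error. The same proof covers the unchanged estimator under two conditions on the covariance.
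\end{abstract}

\section{Introduction}
This paper is about the recovery of an $s$-sparse vector $\beta^*\in\R^d$ in the linear model
\begin{align}\label{model}
y_i=x_i^\top\beta^*+\xi_i,\qquad i=1,\dots,n,
\end{align}
when part of the sample has been overwritten. Throughout, $s\ge1$, $d/s\ge3$ and $0<\delta\le1/4$. The letter $C$ denotes an absolute constant that may change at each appearance.

\begin{assumption}\label{a:out}
An adversary who sees the whole sample picks a set $\mc O$ of $o$ indices and replaces the corresponding pairs by arbitrary ones. We observe $(y_i,X_i)_{i=1}^n$, where $X_i=x_i$ and \eqref{model} hold for $i\in\mc I=\{1,\dots,n\}\setminus\mc O$.
\end{assumption}

Tractable estimators for this problem were given in \cite{BDLS,LSLC} for Gaussian data. Without sparsity, \cite{PJL} proposed filtering the covariates and then minimizing the Huber loss. Sasai and Fujisawa \cite{SF} combined the weights of \cite{BDLS} with the $\ell_1$-penalized Huber loss. Their main theorem (Theorem 3.1 of \cite{SF}, summarized there as Theorem 2.1) allows subGaussian covariates and heavy-tailed noise. Its bound has the sharp logarithm $\log(d/s)$ and an additive dependence on $\log(1/\delta)$. Our aim is a short and elementary proof of that bound. All statements and numbers quoted from \cite{SF} refer to its arXiv version.

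Section \ref{sec:2} gives a rough form of the result and compares it with earlier work. Section \ref{sec:3} contains the estimator and the precise theorem. Section \ref{sec:4} states two key propositions, and Section \ref{sec:5} proves them. Appendix \ref{app:A} deduces the theorem, and Appendix \ref{app:B} shows why a repair is needed. Assumption \ref{a:out} is always in force.

\section{Our results and relationship to previous studies}\label{sec:2}

\subsection{Our results}
For a random variable $f$, let $\|f\|_{\psi_\alpha}=\inf\{\eta>0:\E\exp(|f/\eta|^\alpha)\le2\}$. For a vector $v$, we write $v|_j$ for its $j$-th coordinate and $v_{\mc J}$ for the vector obtained by zeroing the coordinates outside $\mc J$. For a covariance matrix $\Sigma$, put
\[
\|v\|_\Sigma=\|\Sigma^{1/2}v\|_2,\quad \rho=\max_j\sqrt{\Sigma_{jj}},\quad
\kappa_{\mr l}=\inf_{\|v\|_0\le s}\frac{\|v\|_\Sigma}{\|v\|_2},\quad
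\kappa_{\mr u}=\sup_{\|v\|_0\le 2s^2}\frac{\|v\|_\Sigma}{\|v\|_2}.
\]

\begin{definition}[Restricted eigenvalue condition]
$\Sigma$ satisfies $\mr{RE}(s,\cRE,\fr)$ if $\|v\|_\Sigma\ge\fr\|v\|_2$ whenever $\|v_{\mc J^c}\|_1\le\cRE\|v_{\mc J}\|_1$ for some $\mc J$ with $|\mc J|\le s$.
\end{definition}

This condition implies $\fr\le\kappa_{\mr l}\le\rho\le\kappa_{\mr u}$.

\begin{assumption}\label{a:main}
(i) The $x_i$ are i.i.d.\ copies of a centered vector $x$ with covariance $\Sigma$. For some $L\ge1$, we have $\|x^\top v\|_{\psi_2}\le L\|v\|_\Sigma$ for all $v$.
(ii) $\Sigma$ satisfies $\mr{RE}(s,\cRE,\fr)$ with $\cRE>1$ and $\fr>0$.
(iii) The $\xi_i$ are i.i.d.\ and independent of the $x_i$.
\end{assumption}

With the convention $r_o=r_o'=0$ for $o=0$, let
\[
r_{d,s}=\sqrt{\frac{\log(d/s)}n},\quad r_\delta=\sqrt{\frac{\log(1/\delta)}n},\quad
r_o=\frac on\sqrt{\log\frac no},\quad r_o'=\frac on\log\frac no,
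\]
\[
R_{\mr{lasso}}=\sigma\Big(\frac\rho\fr\sqrt s\,r_{d,s}+r_\delta\Big),\qquad
R_{\mr{outlier}}=\sigma\frac\rho\fr\Big(\sqrt{\frac on(sr_{d,s}+r_\delta)}+r_o\Big).
\]
As in \cite{SF}, we work in the range
\begin{align}\label{range}
\max\{sr_{d,s},\sqrt2\,r_\delta\}\le1,\qquad o/n\le1/(5e).
\end{align}
Here is the rough form of Theorem \ref{t:main}.

\begin{theorem}\label{t:rough}
Suppose that Assumption \ref{a:main} and \eqref{range} hold, that $\E\xi_i^2\le\sigma^2$, and that $\Sigma$ is known. Suppose also that $(R_{\mr{lasso}}+R_{\mr{outlier}})/\sigma$ is below a constant depending only on $\cRE$ and $L$. Then a computationally tractable estimator $\tilde\beta$ satisfies, with probability at least $1-3\delta$,
\[
\max\Big\{\|\tilde\beta-\beta^*\|_\Sigma,\ \fr\|\tilde\beta-\beta^*\|_2,\ \frac{\fr}{\sqrt s}\|\tilde\beta-\beta^*\|_1\Big\}
\le C_{\cRE}\,L\,(R_{\mr{lasso}}+R_{\mr{outlier}}),
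\]
where $C_{\cRE}$ depends only on $\cRE$.
\end{theorem}

The bound in \cite{SF} has $L^3$ in place of $L$, and $\kappa_{\mr u}/\kappa_{\mr l}$ in place of $\rho/\fr$ in $R_{\mr{outlier}}$. That paper identifies $\fr$ with $\kappa_{\mr l}$ (see Remark \ref{r:compare}), and $\rho\le\kappa_{\mr u}$. Hence Theorem \ref{t:rough} contains its Theorem 2.1.

\subsection{Relationship to previous studies}

\subsubsection{Earlier proofs}
The argument of \cite{SF} uses generic chaining for subexponential processes, a multiplier process inequality, and Talagrand's comparison and concentration theorems. It ends with a case analysis over three norms. Two of its steps do not hold in the stated generality.

First, Lemma 6.2 of \cite{SF} applies the Hanson--Wright inequality to subGaussian vectors with dependent coordinates. To see that this fails, let $x$ be a standard Gaussian vector times an independent uniform element of $\{0,\sqrt2\}$, and let $M$ be a coordinate projection of rank $k$. Then $x^\top Mx-\E x^\top Mx=-k$ with probability $1/2$, although $\|M\|_{\mr F}=\sqrt k$. Iakovidis and Pensia \cite{IP} pointed out this gap. For isotropic data, they obtained the uniform quadratic bound needed in sparse mean estimation from the recent work \cite{HST} on Talagrand's convexity problem. Our Proposition \ref{p:quad} is a bound of this kind for any covariance. It needs neither \cite{HST} nor majorizing measures.

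Second, the proof of Lemma C.1 of \cite{SF} assumes that zeroing coordinates of a vector cannot increase its $\Sigma$-norm. This affects the statement as well as the proof, as Appendix \ref{app:B} shows.

Liu and Novikov \cite{LN} analyze a related estimator for heavy-tailed designs with unknown covariance. Their results do not give the rate $r_o$.

\subsubsection{Sources of the ideas}
Maurey's empirical method \cite{Pis} was used with the $\Sigma$-norm in \cite{Oli,Bel}. Passing from the semidefinite constraint set to $s^2$-sparse matrices, with an additive $\log(1/\delta)$, appears in \cite{DKLP}. We compare values of a convex Lipschitz loss on a localized set, as in \cite{ACL,CLL}. One contraction argument then replaces separate bounds on the gradient and the curvature. Our localized set is the elastic ball of \cite{LN}, and noise conditions like ours appear in \cite{dOrsi,LN}. The treatment of the weights is the usual stability argument \cite{BDLS,PJL}. The projection step is constrained $\ell_1$ minimization as in \cite{CRT}.

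We have not seen Lemma \ref{l:hw}, the averaged Hanson--Wright inequality, elsewhere. It is what makes Maurey's method work in the $\psi_1$-norm.

\subsubsection{Remaining problem}
For the unchanged estimator of \cite{SF}, our theorem needs the conditions (E1) and (E2) in Theorem \ref{t:main}(b). Condition (E1) cannot be dropped, by Appendix \ref{app:B}. Condition (E2) serves only to rule out the output ``fail''. It holds when $\kappa^2$ is the largest eigenvalue of $\Sigma$, but we have not proved it with $\kappa=\kappa_{\mr u}$ for every $\Sigma$. The repaired estimator needs neither condition. We do not treat the second result of \cite{SF}, on unknown covariance.

\section{Method and result}\label{sec:3}

\subsection{Some properties of subGaussian random variables}
Below, $a_1,a_2,\dots$ are independent uniform signs, independent of everything else. We use the following standard facts, in which $t>0$.

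\begin{itemize}
\item[(P1)] \cite[Chapter 2]{Ver} If $\E f=0$, then $\E e^f\le\exp(C\|f\|_{\psi_2}^2)$. Also $\|f^2\|_{\psi_1}=\|f\|_{\psi_2}^2$ for every $f$. By the spectral decomposition and the triangle inequality, it follows that $\|x^\top Mx\|_{\psi_1}\le L^2\langle\Sigma,M\rangle$ for $M\succeq0$.

\item[(P2)] (Hoeffding and Bernstein \cite[Chapter 2]{Ver}) Let $c\in\R^m$, and let $f_1,\dots,f_m$ be independent with $\|f_i\|_{\psi_1}\le b$. Each of the following holds with probability at least $1-2e^{-t}$:
\[
\Big|\sum_ia_ic_i\Big|\le\sqrt{2t}\,\|c\|_2,\qquad \Big|\sum_i(f_i-\E f_i)\Big|\le Cb(\sqrt{mt}+t).
\]

\item[(P3)] \cite{HKZ} Let $z$ be centered with $\|z^\top u\|_{\psi_2}\le\|u\|_2$ for all $u$, and let $B\succeq0$. Then $z^\top Bz\le C(\Tr B+t\|B\|_{\mr{op}})$ with probability at least $1-e^{-t}$. This one-sided bound needs no independence. It follows from (P1) and the identity $e^{\|w\|_2^2/2}=\E e^{g^\top w}$ for a standard Gaussian $g$.

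\item[(P4)] (Symmetrization and contraction \cite[Lemma 6.3, Theorem 4.12]{LT}) Let $G:\R_+\to\R_+$ be convex and increasing. For independent integrable random vectors $Y_i$ and a seminorm $\|\cdot\|$,
\[
\E G\Big(\Big\|\sum_i(Y_i-\E Y_i)\Big\|\Big)\le\E G\Big(2\Big\|\sum_ia_iY_i\Big\|\Big).
\]
For a bounded set $T\subset\R^n$ and $1$-Lipschitz functions $\varphi_i$ with $\varphi_i(0)=0$,
\[
\E G\Big(\sup_{u\in T}\Big|\sum_ia_i\varphi_i(u_i)\Big|\Big)\le\E G\Big(2\sup_{u\in T}\Big|\sum_ia_iu_i\Big|\Big).
\]
\end{itemize}

\subsection{Method}
The tuning parameters are $\lambda_o,\lambda_s,\varepsilon,\tcut,r_1,r_2$ and $r_\Sigma$. Put $\nu=\lambda_o\sqrt n$. Let $\ell$ be the Huber loss with threshold $\nu$, equal to $t^2/2$ for $|t|\le\nu$ and to $\nu|t|-\nu^2/2$ otherwise. It is convex and $\nu$-Lipschitz. With $\|M\|_1$ the entrywise $\ell_1$ norm, let $\fM$ be one of the sets
\begin{align*}
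\fM_{\Tr}&=\{M\succeq0:\ \|M\|_1\le r_1^2,\ \Tr(M)\le r_2^2\},\\
\fM_\Sigma&=\{M\succeq0:\ \|M\|_1\le r_1^2,\ \Tr(\Sigma M)\le r_\Sigma^2\}.
\end{align*}

\begin{enumerate}
\item WEIGHT. Among all $w$ with $\sum_iw_i=1$ and $0\le w_i\le\frac1{n(1-\varepsilon)}$, let $\hat w$ minimize
\begin{align}\label{weight}
\max_{M\in\fM}\ \sum_{i=1}^nw_i\langle X_iX_i^\top-\Sigma,M\rangle .
\end{align}
Output ``fail'' if the minimum exceeds $\tcut$.
\item TRUNCATION. Keep the indices in $S=\{i:\hat w_i\ge1/(2n)\}$.
\item PENALIZED HUBER REGRESSION. Let $\hat\beta$ minimize $\frac1n\sum_{i\in S}\ell(y_i-X_i^\top\beta)+\lambda_s\|\beta\|_1$.
\item PROJECTION. Let $\tilde\beta$ minimize $\|\beta\|_1$ subject to $\|\beta-\hat\beta\|_\Sigma\le r_\Sigma/2$.
\end{enumerate}

Steps 1--3 with $\fM=\fM_{\Tr}$ are exactly the estimator of \cite{SF}. The repair consists of $\fM_\Sigma$ and, for the $\ell_2$ bound only, step 4. For either set, step 1 becomes a semidefinite program when the inner maximum is dualized. Steps 3 and 4 are convex programs.

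\subsection{Result}
Fix any $\kappa\ge\rho$; the choice in \cite{SF} is $\kappa=\kappa_{\mr u}$. Define
\[
R=\rho c_{r_1}\sqrt s\,r_{d,s}+r_\delta+c_{r_2}\kappa\Big(\sqrt{\frac on(sr_{d,s}+r_\delta)}+r_o\Big),
\qquad K=\{v:\|v\|_1\le r_1,\ \|v\|_\Sigma\le r_\Sigma\}.
\]

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{a:main} and \eqref{range} hold, and that $\Prob(|\xi_i|\le\nu/2)\ge1/2$. Suppose that
\begin{gather}
1\ge7c_o(4+c_s)c_{\max}^2\sqrt{1+\log L}\,L^2R,\label{c:small}\\
\lambda_s=\frac{c_sc_{\max}^2L\nu R}{c_{r_1}\sqrt s},\qquad \varepsilon=c_\varepsilon\frac on,\qquad
\tcut=c_{\mr{cut}}(L\kappa)^2(sr_{d,s}+r_\delta+r_o')r_2^2,\label{c:tune}\\
r_1=c_{r_1}\sqrt s\,r_\Sigma,\qquad r_2=c_{r_2}r_\Sigma,\qquad r_\Sigma=7(4+c_s)c_{\max}^2L\nu R,\label{c:radii}
\end{gather}
where, for a sufficiently large absolute constant $C_0$,
\begin{gather*}
c_o\ge4,\qquad c_s\ge3\,\frac{\cRE+1}{\cRE-1},\qquad 1\le c_\varepsilon<2,\\
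c_{r_2}\ge c_{r_1}\ge\frac{2(1+\cRE)}\fr,\qquad c_{\mr{cut}}\ge C_0,\qquad c_{\max}^2\ge C_0\sqrt{c_{\mr{cut}}}.
\end{gather*}
Consider the bounds
\begin{align}\label{result}
\|\beta-\beta^*\|_\Sigma\le r_\Sigma,\qquad\|\beta-\beta^*\|_1\le r_1,\qquad\|\beta-\beta^*\|_2\le r_2.
\end{align}
With probability at least $1-3\delta$, the following hold for every action of the adversary.
\begin{itemize}
\item[(a)] If $\fM=\fM_\Sigma$, then WEIGHT does not fail, $\hat\beta$ satisfies the first two bounds in \eqref{result}, and $\tilde\beta$ satisfies all three.
\item[(b)] If $\fM=\fM_{\Tr}$, and if
\[
\text{\rm(E1)}\ \ \|v\|_2\le r_2\ \text{ for all }v\in K,\qquad
\text{\rm(E2)}\ \ \langle\Sigma,M\rangle\le\kappa^2r_2^2\ \text{ for all }M\in\fM_{\Tr},
\]
then WEIGHT does not fail and $\hat\beta$ satisfies all three bounds.
\end{itemize}
\end{theorem}

Conditions (E1) and (E2) hold whenever the eigenvalues of $\Sigma$ lie in $[c_{r_2}^{-2},\kappa^2]$. With $\kappa=\kappa_{\mr u}$, this includes $\Sigma=I$ and every diagonal $\Sigma$. After enlarging $\kappa$ and $c_{r_2}$ by constant factors, it includes every $\Sigma$ of bounded condition number.

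\begin{remark}\label{r:compare}
For $\kappa=\kappa_{\mr u}$, formulas \eqref{c:small}--\eqref{result} are those of Theorem 3.1 of \cite{SF}. There $c_{r_1}=c(1+\cRE)/\fr$ and $c_{r_2}=c'(3+\cRE)/\kappa_{\mr l}$ with $2\le c\le c'$. The inequality $c_{r_1}\le c_{r_2}$ follows there because $\fr$ is redefined, after Definition 2.3, as an infimum over $s$-sparse vectors, which equals $\kappa_{\mr l}$. It is also an explicit hypothesis of their Proposition 5.2. Their noise condition is $\Prob(|\xi_i|\ge\nu/2)\le1/(144L^4)$, which is stronger than ours. (It is printed without the absolute value and used with it.)
\end{remark}

\begin{remark}
Theorem \ref{t:rough} follows from (a). Take $\kappa=\rho$ and $\nu=3\sigma$, and give all constants their smallest admissible values. The noise condition then holds by Chebyshev's inequality.
\end{remark}

\section{Key techniques}\label{sec:4}
From here to the end of Appendix \ref{app:A}, we work under the hypotheses of Theorem \ref{t:main}. Since $\rho\ge\fr$, we have $\rho c_{r_1}\ge1$, and so
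\begin{align}\label{scale}
r_\Sigma\le\rho r_1/\sqrt s\le\kappa r_2 .
\end{align}
Let $\fM_+=\{M\succeq0:\|M\|_1\le r_1^2,\ \langle\Sigma,M\rangle\le\kappa^2r_2^2\}$. In both cases (a) and (b),
\begin{align}\label{sandwich}
\{vv^\top:v\in K\}\subset\fM\subset\fM_+,
\end{align}
and we use nothing else about $\fM$. The proof rests on two propositions about the uncontaminated sample.

\begin{proposition}\label{p:quad}
With probability at least $1-2\delta$, for all $M\in\fM_+$ and all $J\subset\{1,\dots,n\}$ with $|J|=3o$,
\begin{align}\label{quad}
\Big|\frac1n\sum_{i=1}^nx_i^\top Mx_i-\langle\Sigma,M\rangle\Big|\le\frac{\tcut}4,\qquad
\frac1n\sum_{i\in J}x_i^\top Mx_i\le\frac{\tcut}4 .
\end{align}
\end{proposition}

\begin{proposition}\label{p:loss}
Let $\mc L(v)=\frac1n\sum_{i=1}^n\{\ell(\xi_i-x_i^\top v)-\ell(\xi_i)\}$. With probability at least $1-\delta$, for all $v\in K$,
\[
\mc L(v)\ge\tfrac15\|v\|_\Sigma^2-CL\nu Rr_\Sigma .
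\]
\end{proposition}

\section{Proofs of Propositions \ref{p:quad} and \ref{p:loss}}\label{sec:5}

\subsection{Preparation}
Both proofs use the following form of Maurey's method. The $e_j$ are the standard basis vectors.

\begin{lemma}\label{l:maurey}
Let $\|\cdot\|$ be a seminorm on $\R^D$ such that $\E\|\sum_{l=1}^ma_le_{j_l}\|\le\gamma\sqrt m$ for all $m$ and all $j_1,\dots,j_m$. Let $r,b>0$, and let $k$ be a positive integer with $\gamma r\le b\sqrt k$. Then $\{v:\|v\|_1\le r,\ \|v\|\le b\}$ lies in the convex hull of a finite set $\mc N$ with
\[
\max_{u\in\mc N}\|u\|\le4b,\qquad\log|\mc N|\le k\log\big(e(1+2D/k)\big).
\]
\end{lemma}

\begin{proof}
Let $\mc N$ consist of the points $\pi(V)=4bV/(\|V\|+b)$, where $V$ ranges over the averages of $k$ elements of $\{0,\pm re_1,\dots,\pm re_D\}$, with repetition allowed. There are at most $\binom{2D+k}k\le(e(1+2D/k))^k$ such averages.

Given $v$, let $Y_1,\dots,Y_k$ be i.i.d., equal to $r\,\mr{sgn}(v|_j)e_j$ with probability $\big|v|_j\big|/r$ for each $j$, and to $0$ otherwise. Their average $V$ has mean $v$. By symmetrization,
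\[
\E\|V\|\le\|v\|+\frac2k\,\E\Big\|\sum_la_lY_l\Big\|\le b+\frac{2\gamma r}{\sqrt k}\le3b .
\]
So $v=\E\big[\frac{\|V\|+b}{4b}\,\pi(V)\big]$ is a nonnegative combination of points of $\mc N$ with total weight at most $1$. Since $0\in\mc N$, the claim follows.
\end{proof}

The next lemma verifies the hypothesis of Lemma \ref{l:maurey} for the seminorm $M\mapsto\|x^\top Mx\|_{\psi_1}$.

\begin{lemma}[Averaged Hanson--Wright inequality]\label{l:hw}
For any indices $j_1,j_1',\dots,j_m,j_m'$,
\[
\E_a\Big\|\sum_{l=1}^ma_l\,x|_{j_l}\,x|_{j_l'}\Big\|_{\psi_1}\le CL^2\rho^2\sqrt m ,
\]
where the $\psi_1$-norm is taken over $x$ with the signs fixed.
\end{lemma}

\begin{proof}
Using the pseudoinverse, write $x=L\Sigma^{1/2}z$ with $z$ as in (P3). The sum equals $L^2\rho^2Q$, where
\[
Q=z^\top Wz,\qquad W=\sum_la_lu_lv_l^\top,\qquad u_l=\Sigma^{1/2}e_{j_l}/\rho,\quad v_l=\Sigma^{1/2}e_{j_l'}/\rho .
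\]
Here $\|u_l\|_2,\|v_l\|_2\le1$, so $\E\|W\|_{\mr F}^2\le m$.

Fix an integer $t\ge1$. Let $P$ be the orthogonal projection onto the span of $\min\{t,d\}$ leading eigenvectors of $B=\sum_lu_lu_l^\top$. Since $\Tr B\le m$, the matrix $B'=(I-P)B(I-P)$ has trace at most $m$ and operator norm at most $m/t$. Split
\begin{align}\label{split}
Q=\langle Pz,Wz\rangle+\sum_la_lU_lV_l,\qquad U_l=u_l^\top(I-P)z,\quad V_l=v_l^\top z .
\end{align}
Probabilities below refer to $z$ and the signs jointly. Apply (P3) to $P$, to $W^\top W$ (given the signs) and to $B'$. With probability at least $1-3e^{-t}$,
\[
\|Pz\|_2^2\le Ct,\qquad\|Wz\|_2^2\le Ct\|W\|_{\mr F}^2,\qquad\sum_lU_l^2\le Cm .
\]
The first term in \eqref{split} is then at most $Ct\|W\|_{\mr F}$ in absolute value.

For the second term, $\|U_l\|_{\psi_2},\|V_l\|_{\psi_2}\le1$ gives $\E U_l^2e^{V_l^2/2}\le(\E U_l^4\,\E e^{V_l^2})^{1/2}\le2$. By Markov's inequality, $\sum_lU_l^2e^{V_l^2/2}\le2me^t$ with probability at least $1-e^{-t}$. On these events, the inequality $y\le t+e^{y-t}$ with $y=V_l^2/2$ yields
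\[
\sum_lU_l^2V_l^2\le2t\sum_lU_l^2+2e^{-t}\sum_lU_l^2e^{V_l^2/2}\le Ctm .
\]
The variables $U_l,V_l$ do not depend on the signs. So Hoeffding's inequality, given $z$, bounds the absolute value of the second term by $Ct\sqrt m$, outside a further event of probability at most $2e^{-t}$. We have shown that
\[
\Prob\big(|Q|>Ct(\|W\|_{\mr F}+\sqrt m)\big)\le6e^{-t}\qquad\text{for all integers }t\ge1 .
\]

Integrating this tail gives $\E e^{|Q|/\Gamma}\le2$ for $\Gamma=C(\|W\|_{\mr F}+\sqrt m)$, with a larger $C$. For fixed signs, put $\mu=(\E_ze^{|Q|/\Gamma})^{1/2}\ge1$. By Jensen's inequality, $\E_ze^{|Q|/(2\mu\Gamma)}\le\mu^{1/\mu}\le2$, so $\|Q\|_{\psi_1}\le2\mu\Gamma$. Finally, $\E_a\mu\Gamma\le(\E_a\mu^2\,\E_a\Gamma^2)^{1/2}\le C\sqrt m$.
\end{proof}

\subsection{Proof of Proposition \ref{p:quad}}
Apply Lemma \ref{l:maurey} on $\R^{d\times d}$ with $\|M\|=\|x^\top Mx\|_{\psi_1}$ and
\[
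\gamma=CL^2\rho^2,\qquad r=r_1^2,\qquad b=CL^2\kappa^2r_2^2,\qquad k=s^2,
\]
where $C\ge1$ is the constant of Lemma \ref{l:hw}. We have $\gamma r\le b\sqrt k$ by \eqref{scale}, and $\|M\|\le b$ on $\fM_+$ by (P1). Thus $\fM_+\subset\mr{conv}(\mc N)$, where $\log|\mc N|\le Cs^2\log(d/s)$ and $\|x^\top Mx\|_{\psi_1}\le4b$ for $M\in\mc N$. The left-hand sides in \eqref{quad} are convex in $M$, so it suffices to treat $M\in\mc N$.

Let $t=\log(2|\mc N|/\delta)\le Cn(s^2r_{d,s}^2+r_\delta^2)$. By Bernstein's inequality, a union bound and \eqref{range}, with probability at least $1-\delta$ the first quantity in \eqref{quad} is at most
\[
Cb\big(\sqrt{t/n}+t/n\big)\le Cb(sr_{d,s}+r_\delta).
\]
There are at most $(n/o)^{3o}$ sets $J$, so put $t'=t+3nr_o'$. Each term has mean at most $4b$. In the same way, with probability at least $1-\delta$ the second quantity is at most
\[
Cb\big(o+\sqrt{ot'}+t'\big)/n\le Cb(sr_{d,s}+r_\delta+r_o').
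\]
Both bounds are at most $\tcut/4$ because $c_{\mr{cut}}\ge C_0$. \qed

\subsection{Proof of Proposition \ref{p:loss}}
\emph{The mean.} Fix $v\in K$ and put $Y=x^\top v$. We may assume $\|v\|_\Sigma>0$. The quantity $\ell(\xi-Y)-\ell(\xi)+\ell'(\xi)Y$ is nonnegative, and it equals $Y^2/2$ when $|\xi|,|Y|\le\nu/2$. By independence, $\E\,\ell'(\xi)Y=0$ and
\[
\E\mc L(v)\ge\tfrac14\,\E\,Y^21\{|Y|\le\nu/2\}.
\]
Put $U=Y^2/(L\|v\|_\Sigma)^2$, so that $\E e^U\le2$. By \eqref{c:small} and \eqref{c:radii}, $\nu\ge4L\sqrt{1+\log L}\,r_\Sigma$. Hence $|Y|>\nu/2$ implies $U>u_0:=4(1+\log L)$. Since $ue^{-u}$ decreases for $u\ge1$,
\[
\E\,Y^21\{|Y|>\nu/2\}\le2u_0e^{-u_0}L^2\|v\|_\Sigma^2\le8e^{-4}\|v\|_\Sigma^2\le\tfrac15\|v\|_\Sigma^2 .
\]
Therefore $\E\mc L(v)\ge\frac15\|v\|_\Sigma^2$.

\emph{The fluctuation.} Apply Lemma \ref{l:maurey} to $\|\cdot\|_\Sigma$ with $\gamma=\rho$, $r=r_1$, $b=r_\Sigma$ and $k=\lceil\rho^2c_{r_1}^2s\rceil\ge s$. We get $K\subset\mr{conv}(\mc N)$, where $\log|\mc N|\le C\rho^2c_{r_1}^2s\log(d/s)$ and $\|u\|_\Sigma\le4r_\Sigma$ for $u\in\mc N$.

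Let $Z=\sup_{v\in K}|\mc L(v)-\E\mc L(v)|$. We symmetrize, apply contraction given the data with $\varphi_i(u)=\{\ell(\xi_i-u)-\ell(\xi_i)\}/\nu$, and then use (P1). For every $\mu>0$,
\[
\E e^{\mu nZ}\le\E\exp\Big(4\mu\nu\max_{u\in\mc N}\Big|\sum_ia_ix_i^\top u\Big|\Big)
\le2|\mc N|\exp(C\mu^2\nu^2L^2r_\Sigma^2n).
\]
Markov's inequality with the best $\mu$ gives, with probability at least $1-\delta$,
\[
Z\le CL\nu r_\Sigma\sqrt{\log(2|\mc N|/\delta)/n}\le CL\nu r_\Sigma(\rho c_{r_1}\sqrt s\,r_{d,s}+r_\delta)\le CL\nu Rr_\Sigma .
\]
Together with the bound on the mean, this proves the proposition. \qed

\appendix

\section{Proof of Theorem \ref{t:main}}\label{app:A}
Propositions \ref{p:quad} and \ref{p:loss} hold together with probability at least $1-3\delta$. On this event the argument is deterministic.

\subsection{WEIGHT does not fail}
The uniform weights on $\mc I$ are feasible because $\varepsilon\ge o/n$. For $M\in\fM\subset\fM_+$, we have $\frac on\langle\Sigma,M\rangle\le r_o'\kappa^2r_2^2\le\tcut/4$. Since $x_i^\top Mx_i\ge0$ for all $i$, \eqref{quad} gives
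\[
\frac1{n-o}\sum_{i\in\mc I}x_i^\top Mx_i-\langle\Sigma,M\rangle\le\frac n{n-o}\Big(\frac on\langle\Sigma,M\rangle+\frac{\tcut}4\Big)\le\tcut .
\]

\subsection{The effect of the outliers on the loss}
Put $q_i=1$ for $i\in\mc O$ and $q_i=1-(1-\varepsilon)n\hat w_i$ for $i\in\mc I$. Then $0\le q_i\le1$ and $\sum_iq_i\le o+\varepsilon n\le3o$.

Fix $v\in K$. The sum $\sum_iq_i(x_i^\top v)^2$ is at most the sum of the $3o$ largest values of $(x_i^\top v)^2$. So \eqref{quad} with $M=vv^\top$ gives
\[
\frac1n\sum_{i=1}^nq_i(x_i^\top v)^2\le\frac{\tcut}4,\qquad
\sum_{i\in\mc I}\hat w_i(x_i^\top v)^2\ge\frac1n\sum_{i=1}^n(1-q_i)(x_i^\top v)^2\ge\|v\|_\Sigma^2-\frac{\tcut}2 .
\]
Since $vv^\top\in\fM$ and WEIGHT does not fail, $\sum_{i=1}^n\hat w_i(X_i^\top v)^2\le\|v\|_\Sigma^2+\tcut$. Subtracting, we obtain
\[
\frac1n\sum_{i\in S\cap\mc O}(X_i^\top v)^2\le2\sum_{i\in\mc O}\hat w_i(X_i^\top v)^2\le3\tcut .
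\]

Let $\hat{\mc L}(v)=\frac1n\sum_{i\in S}\{\ell(y_i-X_i^\top(\beta^*+v))-\ell(y_i-X_i^\top\beta^*)\}$. The terms of $\hat{\mc L}$ and $\mc L$ agree on $S\cap\mc I$, and $q_i\ge1/2$ outside $S\cap\mc I$. By the Lipschitz property of $\ell$ and the Cauchy--Schwarz inequality,
\[
|\hat{\mc L}(v)-\mc L(v)|\le\frac\nu n\sum_{i\in S\cap\mc O}|X_i^\top v|+\frac{2\nu}n\sum_{i=1}^nq_i|x_i^\top v|
\le2\nu\sqrt{\frac{3o}n\tcut}\le4\sqrt{c_{\mr{cut}}}\,L\nu Rr_\Sigma .
\]
The last step uses $\frac onr_o'=r_o^2$. Put $A=c_{\max}^2L\nu R$. Proposition \ref{p:loss} and the choice of $c_{\max}$ now give
\begin{align}\label{lower}
\hat{\mc L}(v)\ge\tfrac15\|v\|_\Sigma^2-Ar_\Sigma\qquad\text{for all }v\in K .
\end{align}

\subsection{Localization}
Let $F(v)=\hat{\mc L}(v)+\lambda_s(\|\beta^*+v\|_1-\|\beta^*\|_1)$. This function is convex, vanishes at $0$, and is minimized at $\hat\beta-\beta^*$. We claim that
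\begin{align}\label{claim}
v\in K\ \text{ and }\ F(v)\le0\quad\Longrightarrow\quad v\in\tfrac12K .
\end{align}
Let $\mc J$ be the support of $\beta^*$, and put $\Delta=\|v_{\mc J}\|_1-\|v_{\mc J^c}\|_1$. Then $\|\beta^*\|_1-\|\beta^*+v\|_1\le\Delta$. Since $\lambda_sr_1=c_sAr_\Sigma$, \eqref{lower} gives
\begin{align}\label{basic}
\tfrac15\|v\|_\Sigma^2\le Ar_\Sigma\,(1+c_s\Delta/r_1).
\end{align}
\begin{itemize}
\item If $\|v_{\mc J^c}\|_1\le\cRE\|v_{\mc J}\|_1$, the restricted eigenvalue condition gives $\|v_{\mc J}\|_1\le\sqrt s\,r_\Sigma/\fr\le r_1/(2+2\cRE)$. Hence $\|v\|_1\le r_1/2$ and $\Delta\le r_1/4$.
\item Otherwise $-\Delta\ge\frac{\cRE-1}{\cRE+1}\|v\|_1\ge3\|v\|_1/c_s$, while \eqref{basic} forces $-\Delta\le r_1/c_s$. Hence $\|v\|_1\le r_1/3$ and $\Delta\le0$.
\end{itemize}
In both cases, \eqref{basic} and $r_\Sigma=7(4+c_s)A$ give $\|v\|_\Sigma^2\le\frac5{28}r_\Sigma^2\le\frac14r_\Sigma^2$. This proves \eqref{claim}.

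If $\hat\beta-\beta^*$ were outside $K$, the segment from $0$ to it would contain a point of $K\setminus\frac12K$. By convexity, $F\le0$ at that point, contrary to \eqref{claim}. So $\hat\beta-\beta^*\in K$, and \eqref{claim} gives $\hat\beta-\beta^*\in\frac12K$. This proves the assertion on $\hat\beta$ in (a). With (E1), it also proves (b).

\subsection{The projection step}
We have just shown that $\beta^*$ is feasible in step 4. Thus $v=\tilde\beta-\beta^*$ satisfies $\|v\|_\Sigma\le r_\Sigma$, and $\|\tilde\beta\|_1\le\|\beta^*\|_1$ gives $\|v_{\mc J^c}\|_1\le\|v_{\mc J}\|_1$. By the restricted eigenvalue condition, $\|v\|_2\le r_\Sigma/\fr\le r_2$ and $\|v\|_1\le2\sqrt s\,r_\Sigma/\fr\le r_1$. \qed

\section{Why the original estimator needs a repair}\label{app:B}
This appendix is not used in the proof. It shows that, without (E1), steps 1--3 with $\fM=\fM_{\Tr}$ can have arbitrarily large $\ell_1$ and $\ell_2$ errors. Fix $\cRE=2$, $\delta$, $\nu$ and all the numerical constants. Take $\kappa=\kappa_{\mr u}$ and $\xi_i=0$. We choose $s$ large, put $o=n/s$, and then let $n\to\infty$.

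\emph{The design.} Index the $d=12s+2$ coordinates by $0$, $1$ and a set $\mc G$ of size $12s$. Let $x|_0$ be $0$ with probability $p=7/(8s)$, and a uniform sign otherwise. Independently, let the $x|_j$, $j\in\mc G$, be independent uniform signs. Set $x|_1=-\frac1s\sum_{j\in\mc G}x|_j$. Then $L$ is an absolute constant, $\rho=1$, $\|\Sigma\|_{\mr{op}}\le2$ and $\kappa_{\mr l}\le\|e_1\|_\Sigma=\sqrt{12/s}$. The vector $h=e_1+\frac1s\sum_{j\in\mc G}e_j$ satisfies
\[
x^\top h=0,\qquad\|h\|_1=13,\qquad\|h\|_2\le\sqrt2 .
\]

To check $\mr{RE}(s,2,1/(3\sqrt s))$, suppose that $\|v_{\mc J^c}\|_1\le2\|v_{\mc J}\|_1$ with $|\mc J|\le s$. Write $v=th+v'$ with $v'|_1=0$, so that $\|v\|_\Sigma^2\ge\|v'\|_2^2/2$. Since $\|h_{\mc J}\|_1\le2$ and $\|h_{\mc J^c}\|_1\ge11$, we get $7|t|\le2\|v'\|_1\le2\sqrt{13s}\,\|v'\|_2$. Therefore $\|v\|_2\le2\sqrt s\,\|v'\|_2\le3\sqrt s\,\|v\|_\Sigma$.

Thus $\fr$ and $\kappa_{\mr l}$ are of order $s^{-1/2}$, and the constants $c_{r_1},c_{r_2}$ of \cite{SF} are of order $\sqrt s$. Only these orders matter below, so one may also impose $c_{r_1}\le c_{r_2}$. As $n\to\infty$, $R$ tends to a limit of order $\sqrt{(\log s)/s}$. For large $s$ and $n$, conditions \eqref{range} and \eqref{c:small} hold, and moreover $r_2\le r_1$ and $13\lambda_s<\nu/(32s)$.

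\emph{The adversary.} With probability tending to one, fewer than $o$ samples have $x_i|_0=0$, and $\|\frac1n\sum_ix_ix_i^\top-\Sigma\|_{\mr{op}}\le1/(16s)$. The adversary includes all samples with $x_i|_0=0$ in $\mc O$. For $i\in\mc O$, it sets $X_i=e_1/4$ and $y_i=X_i^\top\beta^*+T$, with $T$ arbitrarily large.

For uniform weights, \eqref{weight} is at most $r_2^2/(8s)\le\tcut$, so WEIGHT does not fail. The matrix $r_2^2e_0e_0^\top\in\fM_{\Tr}$ shows that \eqref{weight} at $\hat w$ is at least $r_2^2(p-\sum_{i\in\mc O}\hat w_i)$. By optimality, $\sum_{i\in\mc O}\hat w_i\ge3/(4s)$. The outliers outside $S$ carry weight at most $1/(2s)$, and every weight is at most $2/n$. Hence $|S\cap\mc O|\ge n/(8s)$.

Suppose that $(\hat\beta-\beta^*)|_1<4(T-\nu)$. Then every outlier has residual larger than $\nu$. Moving $\hat\beta$ in the direction $h$ leaves all other residuals unchanged. It lowers the loss at rate at least $\nu/(32s)$ and raises the penalty at rate at most $13\lambda_s$, which contradicts optimality. Therefore
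\[
\|\hat\beta-\beta^*\|_1\ge\|\hat\beta-\beta^*\|_2\ge4(T-\nu).
\]

\begin{remark}
In this example, $\fr$ and $\kappa_{\mr l}$ agree up to a constant factor. Suppose instead that the restricted eigenvalue condition is required with $\fr=\kappa_{\mr l}$ exactly. A sparse vector attaining $\kappa_{\mr l}$ is then a local, hence global, minimizer of the Rayleigh quotient, so $\Sigma\succeq\fr^2I$. Under this narrower reading, (E1) is automatic, and (E2) is the only extra hypothesis in Theorem \ref{t:main}(b).
\end{remark}

\end{document}
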